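\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\atanh}{\operatorname{atanh}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}}

\begin{document}

\title{Metastability on the sparse Erd\H{o}s-R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

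\begin{abstract}
We study Glauber dynamics for the ferromagnetic Ising model on the Erd\H{o}s-R\'enyi random graph $\ER_n(d/n)$ as $n\to\infty$, with the average degree $d\geq\frac54$, the inverse temperature $\beta$ and the magnetic field $h$ all fixed. Below the Kesten-Stigum threshold, $d\tanh^2\beta<1$, and for every $h$, we determine the \emph{exact exponential rate} of the crossover time from the minus-phase to the plus-phase, and of the mixing time. These rates are barriers of a one-dimensional \emph{quenched} free energy, which we compute at every magnetization from a fixed point equation on the Poisson Galton-Watson tree. We also identify the critical field for metastability and prove an exponential limit law for the escape from the metastable well. The temperature range cannot be enlarged: at zero field the rate equals the Bethe barrier below the Kesten-Stigum threshold, and strictly exceeds it above. The proof rests on a cavity argument that applies to unstable states, and on a coupling that turns the free energy profile into a matching upper bound on the crossover time.
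\end{abstract}

\maketitle

\section{Introduction and main results}

Section~\ref{ss:back} describes the problem and earlier work. Sections~\ref{ss:model} and~\ref{ss:free} introduce the dynamics and the free energy. The theorems are stated in Section~\ref{ss:thm} and discussed in Section~\ref{ss:disc}.

\subsection{Background}\label{ss:back}

A ferromagnet whose spins point against a weak field may take a very long time to turn over. The Arrhenius law predicts that this time is the exponential of a free energy barrier. On the complete graph the magnetization is a Markov process, and the prediction follows from a one-dimensional computation \cite[Chapter 13]{BdH}. Den Hollander and Jovanovski \cite{dHJ} proved it on the dense random graph $\ER_n(p)$, with $p$ fixed, up to a polynomial factor. Bovier, Marello and Pulvirenti \cite{BMP} obtained a tight prefactor for a suitable starting distribution, and more general dense disorder is treated in \cite{BdHMPS}. In all these papers the exponent is that of the model with averaged couplings.

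On a \emph{sparse} graph each spin has only a few neighbours, and the couplings can no longer be averaged. Dommers \cite{D} and Dommers, den Hollander, Jovanovski and Nardi \cite{DdHJN} bounded the energy barrier in the limit of zero temperature. At fixed temperature, the mixing time on $\ER_n(d/n)$ is polynomial when $d\tanh\beta<1$ \cite{MS}. At zero field it is also polynomial when $d\tanh\beta=1$ \cite{PS}, and exponential when $d\tanh\beta>1$ \cite{GM,DM}. On random regular graphs, Can, van der Hofstad and Kumagai \cite{CHK} found the exponent and the critical field of the annealed model and gave bounds for the quenched model. They list graphs with non-constant degrees as an open problem. Cipolloni, Ricci-Tersenghi and Zamponi \cite{CRZ} compare simulated crossover rates on $\ER_n(d/n)$ with the barrier predicted by the Bethe approximation.

There are two obstacles to finding the exponent. First, the top of the barrier is an \emph{unstable} state, which is not the equilibrium state for any field. Its free energy is therefore not given by the equilibrium theory of Dembo and Montanari \cite{DM}. Second, a free energy profile gives only a lower bound on the crossover time, because there could be bottlenecks that the magnetization does not detect. The present paper overcomes both.

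\subsection{Spin-flip dynamics on $\ER_n(d/n)$}\label{ss:model}

Fix $d,\beta>0$ and $h\in\R$. Let $G=(V,E)$ have vertex set $V=\{1,\dots,n\}$, each pair being an edge independently with probability $d/n$. We equip $S_n=\{-1,+1\}^V$ with the coordinatewise order and the Hamming distance $\dist$. Its smallest and largest elements are $\boxminus$ and $\boxplus$. Put
\[
m(\sigma)=\frac1n\sum_{x\in V}\sigma_x,\qquad
w_h(\sigma)=\exp\Big(\beta\sum_{\{x,y\}\in E}\sigma_x\sigma_y+h\sum_{x\in V}\sigma_x\Big),
\]
and let $\mu_n$ be the probability measure proportional to $w_h$. As in \cite{dHJ}, we use the continuous-time Metropolis dynamics $\{\xi_t\}_{t\ge0}$. It jumps from $\sigma$ to $\sigma^x$, the configuration with the spin at $x$ flipped, at rate $1\wedge[w_h(\sigma^x)/w_h(\sigma)]$. Its generator is $\cL$, its total variation mixing time is $t_{\rm mix}$, and its law given $G$ and $\xi_0=\sigma$ is $P_\sigma$. The \emph{crossover time} to magnetization $a\in(-1,1)$ is
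\[
\tau_a=\inf\{t\ge0\colon m(\xi_t)\ge a\}.
\]
We start from $\boxminus$, which by monotonicity is the slowest starting point. We write $\PP$ for the joint law of all the randomness, and \emph{whp} for `with $\PP$-probability tending to $1$'.

Abbreviate $\theta=\tanh\beta$ and $\rho=d\theta^2$. Except in Theorem~\ref{thm:zero}(b), we assume throughout that
\begin{equation}\label{ass}
\rho<1\qquad\text{and}\qquad\theta^2\le\tfrac45 .
\end{equation}
The first condition is the Kesten-Stigum bound. The second follows from the first when $d\ge\frac54$. For such $d$, the low temperatures covered by \eqref{ass} are $1/d<\theta<1/\sqrt d$.

\subsection{Free energy and metastable pair}\label{ss:free}

Let $f(z)=\atanh(\theta\tanh z)$. For $u\in\R$ consider the distributional equation
\begin{equation}\label{rde}
X\overset{\rm law}{=}u-d\theta\,\EE\tanh X+\sum_{i=1}^{\mathrm{Poi}(d)}f(X^{(i)}),
\end{equation}
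where the $X^{(i)}$ are independent copies of $X$, independent of the Poisson variable. By Lemma~\ref{lem:curve} below it has a unique solution $X_u$, and $u\mapsto\EE\tanh X_u$ is an increasing bijection from $\R$ to $(-1,1)$.

\begin{definition}[{\bf Free energy and barriers}]
Put $\alpha(u)=\EE\tanh X_u$ and $b(u)=u-d\theta\alpha(u)$. The \emph{free energy} is the continuous function
\begin{equation}\label{Rdef}
R(a)=R_h(a)=-\tfrac12d\theta a^2-ha+I(a),\qquad I(a)=\int_0^a\alpha^{-1}(a')\,da',\qquad a\in[-1,1].
\end{equation}
Its \emph{barriers} are
\[
\Gamma(a)=\max_{-1\le a_1\le a_2\le a}[R(a_2)-R(a_1)],\qquad
\Gamma^\star=\max_{-1\le a_1\le a_2\le a_3\le1}\big[R(a_2)-\max\{R(a_1),R(a_3)\}\big].
\]
\end{definition}

Note that
\begin{equation}\label{Rprime}
R_h'(\alpha(u))=b(u)-h.
\end{equation}
Let $\mathbf m$ and $\mathbf s$ be the smallest and the largest critical point of $R$. They are the magnetizations of the minus-phase and the plus-phase. Finally, put $\chi=\max_{u\le0}b(u)$.

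\subsection{Metastability on $\ER_n(d/n)$}\label{ss:thm}

Limits of random quantities are taken in probability as $n\to\infty$. Our main result is the following.

\begin{theorem}[{\bf Crossover time and mixing time}]\label{thm:main}
Assume \eqref{ass}, and let $h\in\R$ and $a\in(-1,1)$.
\begin{itemize}
\item[(a)] $\frac1n\log E_\boxminus[\tau_a]\to\Gamma(a)$. Also $\frac1n\log\tau_a\to\Gamma(a)$ for the dynamics started at $\boxminus$.
\item[(b)] $\frac1n\log t_{\rm mix}\to\Gamma^\star$.
\item[(c)] If $a>\mathbf m$ and $R>R(\mathbf m)$ on $(\mathbf m,a]$, then $P_\boxminus(\tau_a>sE_\boxminus[\tau_a])\to e^{-s}$ for all $s>0$.
\end{itemize}
\end{theorem}

When $R$ is a double well with top $\mathbf t$, part (a) reads
\begin{equation}\label{arr}
E_\boxminus[\tau_{\mathbf s}]=e^{n[R(\mathbf t)-R(\mathbf m)]+o(n)}.
\end{equation}
The other three theorems give the equilibrium meaning of $R$, locate the metastable regime, and show that the Kesten-Stigum bound is needed.

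\begin{theorem}[{\bf Quenched free energy profile}]\label{thm:ldp}
Assume \eqref{ass}. For every $h\in\R$ and every closed interval $J\subseteq[-1,1]$ of positive length,
\[
\tfrac1n\log\mu_n(m\in J)\to\min_{[-1,1]}R-\min_JR .
\]
\end{theorem}

\begin{theorem}[{\bf Metastable regime}]\label{thm:regime}
Assume \eqref{ass} and $d\theta>1$. Then $\chi>0$, and $\Gamma^\star>0$ if and only if $|h|<\chi$. For $h\ge0$ we have $\Gamma^\star=\Gamma(\mathbf s)$. Moreover, $\chi$ is the uniqueness threshold of the Poisson$(d)$ Galton-Watson tree: the Gibbs measure is a.s.\ unique if $|h|>\chi$, and is non-unique with positive probability if $|h|<\chi$.
\end{theorem}

The pressure $\mathsf p(\beta,d)=\lim\frac1n\log\sum_\sigma w_0(\sigma)$ exists for all $\beta,d$, and is given by the Bethe formula \cite{DM}. The \emph{Bethe barrier} at zero field is
\[
\Gamma_{\rm B}=\mathsf p(\beta,d)-\log2-\tfrac d2\log\cosh\beta .
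\]

\begin{theorem}[{\bf Transition at the Kesten-Stigum threshold}]\label{thm:zero}
Let $h=0$.
\begin{itemize}
\item[(a)] Under \eqref{ass}, $\Gamma^\star=\Gamma(0)=\Gamma_{\rm B}$.
\item[(b)] If $\rho>1$, then there is a $c>0$ such that whp $\min\{E_\boxminus[\tau_0],t_{\rm mix}\}\ge e^{n(\Gamma_{\rm B}+c)}$.
\end{itemize}
\end{theorem}

\subsection{Discussion and outline}\label{ss:disc}

\mbox{}

\step1 Formula \eqref{arr} has the same form as the result of \cite{dHJ}, but the entropy $I$ now depends on the random geometry. If $d\to\infty$ with $d\theta$ fixed, then $X_u\to u$ in $L^2$. Hence $\alpha\to\tanh$, and we recover the Curie-Weiss exponent that governs the dense graph.

\step2 The closest earlier work on sparse graphs is by Gheissari, Perkins and Yap \cite{GPY}. They prove the analogue of Theorem~\ref{thm:ldp} for random \emph{regular} graphs up to reconstruction. Using the Kawasaki estimates of \cite{BBD}, they also exclude further exponential bottlenecks at zero field, in a smaller range of $\beta$. They show that the quenched and annealed free energies agree, by a second moment argument. On $\ER_n(d/n)$ the variable $X_u$ is not constant when $u\ne0$, and the profile is not an annealed quantity. The spectral method of Montanari and Ren \cite{MR} also handles constrained ferromagnets, but its hypotheses fail on $\ER_n(d/n)$ because the degrees are unbounded.

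\step3 The usual cavity estimates for diluted models need a temperature that grows linearly in $d$ (see \cite{BCS} and the references there). We reach $\rho<1$ by combining two facts. On a tree, the logarithm of the Hellinger affinity adds over branches and contracts by $\theta^2$ along an edge. This is a form of the non-reconstruction bounds of \cite{EKPS,Mar}. On the graph the branches are dependent, but a small Poisson perturbation restores additivity \emph{in expectation}. That step uses the idea of stochastic stability from spin glass theory \cite{AC,Pan}.

\step4 For the dynamics we need no mixing estimate at fixed magnetization. Instead, we let the states found by the cavity argument slide down into the neighbouring wells, and we show that all those entering the same well merge under a common noise. Free energy has been used to study Glauber dynamics on locally tree-like graphs by Shriver \cite{Sh}. The merging is an instance of synchronization by noise for monotone systems \cite{FGS}. Our proof of it uses a covariance inequality of Grimmett and Piza \cite{GP}.

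\step5 We do not identify the term $o(n)$ in \eqref{arr}. We expect it to be random and of order $\sqrt n$, unlike the logarithmic correction in \cite{dHJ}. The value of the exponent for $\rho>1$ remains open, as does the corner $\frac45<\theta^2<1/d$. We also do not decide whether $R$ can have more than two wells when $h\neq0$. Theorem~\ref{thm:main} holds whatever their number.

\medskip\noindent{\bf Outline.}
Section~\ref{s:tree} constructs a curve of Gibbs states on the tree. Section~\ref{s:static} realises them on $G$ and proves Theorem~\ref{thm:ldp}. Section~\ref{s:coupling} contains the coupling, and Section~\ref{s:dir} the Dirichlet form estimates. Theorem~\ref{thm:main} is proved in Section~\ref{s:main}, and Theorems~\ref{thm:regime}--\ref{thm:zero} in Section~\ref{s:regime}.

\section{Preparations on the tree}\label{s:tree}

In Section~\ref{ss:curve} we solve \eqref{rde} (Lemma~\ref{lem:curve}). In Section~\ref{ss:hell} we show that the associated Gibbs measures are extremal (Lemmas~\ref{lem:hell}--\ref{lem:tail}).

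\subsection{Fixed points}\label{ss:curve}

Let $\T$ be the Poisson$(d)$ Galton-Watson tree with root $o$. Write $\T_x$ for the subtree rooted at $x$ and $\partial_r\T$ for the set of vertices at depth $r$. Let $L^2$ be the space of square-integrable functions of the isomorphism class of $\T$. For a field $k\in\R$ define the order-preserving map
\[
(F_kX)(\T)=k+\sum_{x\text{ child of }o}f(X(\T_x)).
\]
We have $|f|\le\beta$ and $0<f'\le\theta$.

\begin{lemma}[{\bf Curve of fixed points}]\label{lem:curve}
\mbox{}
\begin{itemize}
\item[(a)] For each $u$ the map $\Xi_uX=F_{u-d\theta\EE\tanh X}X$ has a unique fixed point $X_u\in L^2$. Its law is the only solution of \eqref{rde}, and $u\mapsto X_u$ is Lipschitz. The fixed points of $F_k$ are exactly the $X_u$ with $b(u)=k$.
\item[(b)] The function $\alpha$ is odd, Lipschitz and strictly increasing. Moreover, $\alpha(u)=u+O(u^2)$ as $u\to0$, and $1-\alpha(u)=O(e^{-2u})$ as $u\to\infty$.
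\end{itemize}
\end{lemma}

\begin{proof}
With $q=\tanh^2z$, put $A=f'(z)/\theta=(1-q)/(1-\theta^2q)$ and $B=\tanh'z=1-q$. We claim that
\begin{equation}\label{AB}
A^2+(1-B)^2\le1,\qquad A^2+d(A-B)^2\le1 .
\end{equation}
The first inequality is equivalent to $(1+q)(1-\theta^2q)^2-(1-q)\ge0$. This expression decreases in $\theta^2$, and at $\theta^2=\frac45$ it equals $\frac q{25}[(4q-3)^2+1]$. The second inequality follows from the first, since $A-B=\theta^2qA$ and $d\theta^4A^2\le1$.

Given $X,X'$, put $\Delta=X'-X$, and let $\bar A,\bar B$ be the averages of $A,B$ over the segment between $X$ and $X'$. Then $f(X')-f(X)=\theta\bar A\Delta$ and $\tanh X'-\tanh X=\bar B\Delta$. By convexity, $\bar A,\bar B$ also satisfy \eqref{AB}.

\medskip\noindent(a) By the formulas for the variance and the mean of a compound Poisson sum,
\[
\|\Xi_uX'-\Xi_uX\|_2^2=\rho\,\EE[\bar A^2\Delta^2]+d\rho\,\big(\EE[(\bar A-\bar B)\Delta]\big)^2\le\rho\,\|\Delta\|_2^2 .
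\]
So $\Xi_u$ is a contraction, and $\|X_u-X_{u'}\|_2\le|u-u'|/(1-\sqrt\rho)$. The same computation gives a contraction on laws in the quadratic Wasserstein distance. Every solution of \eqref{rde} has a second moment, so there is only one. A fixed point $X$ of $F_k$ is a fixed point of $\Xi_u$ for $u=k+d\theta\EE\tanh X$, which gives the last claim.

\medskip\noindent(b) By uniqueness $X_{-u}=-X_u$, so $X_0=0$ and $\EE X_u^2=O(u^2)$. Both $f(z)-\theta\tanh z$ and $\tanh z-z$ are $O(z^2)$, which gives $\alpha(u)=u+O(u^2)$. Since $X_u\ge u-d\theta-\beta\deg(o)$, we have $1-\alpha(u)\le2\EE e^{-2X_u}=O(e^{-2u})$.

It remains to show that $\alpha$ is injective. Suppose that $\alpha(u)=\alpha(u')$ and take $X=X_u$, $X'=X_{u'}$. Then $\EE\Delta=\EE[(1-\bar B)\Delta]$ and $\operatorname{Var}\Delta=\rho\,\EE[\bar A^2\Delta^2]$. Hence
\[
\EE\Delta^2\le\EE\big[(\rho\bar A^2+(1-\bar B)^2)\Delta^2\big]\le\EE\Delta^2-(1-\rho)\,\EE[\bar A^2\Delta^2].
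\]
As $\bar A>0$, we get $\Delta=0$, and so $u=u'$.
\end{proof}

In particular, $X_u\le X_{u'}$ implies $u\le u'$. Also $I$ is finite on $[-1,1]$, and is the Legendre transform of $u\mapsto\int_0^u\alpha$.

\subsection{Hellinger contraction}\label{ss:hell}

For a pair $Q=(Q^+,Q^-)$ of non-zero measures on a finite set, with masses $|Q^\pm|$, put
\[
\cD(Q)=\log|Q^+|+\log|Q^-|-2\log\sum_\omega\sqrt{Q^+(\omega)Q^-(\omega)}\in[0,\infty].
\]
This quantity is unchanged when either measure is rescaled, and it is additive under products. The total variation distance between the two normalised measures is at most $\sqrt{\cD(Q)}$. Passing along an edge corresponds to the map $(\cK Q)^\pm=e^{\pm\beta}Q^++e^{\mp\beta}Q^-$.

\begin{lemma}[{\bf Contraction along an edge}]\label{lem:hell}
$\cD(\cK Q)\le\min\{\theta^2\cD(Q),-\log(1-\theta^2)\}$.
\end{lemma}

\begin{proof}
Divide $\cK$ by $\cosh\beta$. Then, pointwise,
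\[
(\cK Q)^+(\cK Q)^-=(1-\theta^2)(Q^++Q^-)^2+4\theta^2Q^+Q^-,
\]
and the same identity holds for the masses. Put $s=(|Q^+|+|Q^-|)^2$ and $p=4|Q^+||Q^-|\le s$. Minkowski's inequality gives
\[
e^{-\cD(\cK Q)}\ge\frac{(1-\theta^2)s+\theta^2p\,e^{-\cD(Q)}}{(1-\theta^2)s+\theta^2p}\ge1-\theta^2+\theta^2e^{-\cD(Q)} .
\]
The right-hand side is at least $1-\theta^2$, and at least $e^{-\theta^2\cD(Q)}$ by convexity.
\end{proof}

On the first $r$ generations of $\T$, consider the Ising measure with field $b(u)$ at depths less than $r$ and field $X_u(\T_x)$ at $x\in\partial_r\T$. These measures are consistent in $r$, so they define a Gibbs measure $\nu_u$ on $\T$ with field $b(u)$. The mean spin at the root is $\tanh X_u$. If $X_u\le X_{u'}$ and $b(u)\le b(u')$, then $\nu_u\preceq\nu_{u'}$ in the stochastic order.

\begin{lemma}[{\bf Extremality}]\label{lem:tail}
For almost every $\T$, the measure $\nu_u$ has a trivial tail.
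\end{lemma}

\begin{proof}
For $x$ at depth $j\le r$, let $Q_x^\pm$ be the law of the spins of its descendants at depth $r$, given $\sigma_x=\pm1$. Up to rescalings, $Q_x$ is the product of the $\cK Q_y$ over the children $y$ of $x$. By Lemma~\ref{lem:hell}, $\sum_{x\in\partial_j\T}\cD(Q_x)\le C\theta^{2(r-j)}|\partial_r\T|$ for $j<r$. This tends to $0$ a.s.\ as $r\to\infty$, because its mean is summable. By the Markov property, the spins at depth at least $r$ are thus asymptotically independent, in total variation, of the spins at depth at most $j$. So every tail event is independent of every cylinder event.
\end{proof}

\section{The free energy profile}\label{s:static}

Section~\ref{ss:real} states that each $\nu_u$, stable or not, occurs on $G$ with the weight prescribed by $R$ (Proposition~\ref{prop:real}). Section~\ref{ss:cavity} gives the proof.

\subsection{Realising the tree states}\label{ss:real}

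Define the \emph{centred} weights and their sum by
\[
\hat w_u(\sigma)=w_u(\sigma)\,e^{-\frac12d\theta n\,m(\sigma)^2},\qquad Z(u)=\sum_\sigma\hat w_u(\sigma).
\]
We normalise the original weights by putting $W_k=w_k/Z(0)$, and we view $W_k$ as a measure on $S_n$.

\begin{definition}[{\bf Local limit and level}]
A \emph{random configuration} $\sigma$ is a sequence, indexed by $n$, of $S_n$-valued random variables defined jointly with $G$.
\begin{itemize}
\item[(1)] It \emph{converges locally} to $\nu_u$ if, for each $r$, the empirical law of the balls of radius $r$ in $G$, marked with their spins, converges in probability to the law of the marked ball around the root of $(\T,\nu_u)$.
\item[(2)] It has \emph{$k$-level at most $L$} if there are events $A_n$ with $\PP(A_n)\to1$ such that $\PP(\sigma=\eta,A_n\mid G)\le e^{nL+o(n)}W_k(\eta)$ for all $\eta\in S_n$, with a deterministic $o(n)$.
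\end{itemize}
\end{definition}

The measure $W_k$ is invariant for the dynamics with field $k$. So this dynamics preserves any bound on the $k$-level.

\begin{proposition}[{\bf Realisation}]\label{prop:real}
\mbox{}
\begin{itemize}
\item[(a)] For every $u\in\R$ there is a random configuration $\sigma^u$ that converges locally to $\nu_u$ and has $k$-level at most $R_k(\alpha(u))$ for every $k$.
\item[(b)] For every $k$ and every closed interval $J\subseteq[-1,1]$ of positive length, $\frac1n\log W_k(m\in J)\to-\min_JR_k$.
\end{itemize}
\end{proposition}

Part (b) implies Theorem~\ref{thm:ldp}. Later sections use only the two properties of $\sigma^u$ listed in (a).

\subsection{The cavity argument}\label{ss:cavity}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
There are six steps.

\step1 One edge changes $\log Z(u)$ by at most $\beta$, so $\operatorname{Var}\log Z(u)=O(n)$ by the Efron-Stein inequality. The functions $u\mapsto\frac1n\log[Z(u)/Z(0)]$ are convex and $1$-Lipschitz. Hence every subsequence has a further subsequence along which they converge in probability to a deterministic convex function $\Psi$. We work along it. Fix a point $u$ where $\Psi$ is differentiable, and put
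\[
a=\Psi'(u),\qquad k=u-d\theta a .
\]
By the exponential Chebyshev inequality, for each $\delta>0$ there is a $c>0$ such that whp
\begin{equation}\label{conc}
\hat w_u(|m-a|>\delta)\le e^{-cn}Z(u).
\end{equation}
Our aim is to show that $a=\alpha(u)$.

\step2 We now perturb the system. Let $r\ge1$ and let $\ft$ be a finite rooted tree of height at most $r$. For $x\in\ft$ define a pair of functions of the spins $\omega$ at the depth-$r$ descendants of $x$ by
\[
U_x^\pm=1_{\{\omega_x=\pm1\}}\quad\text{if }x\in\partial_r\ft,\qquad
U_x^\pm=e^{\pm k}\prod_{y\text{ child of }x}(\cK U_y)^\pm\quad\text{otherwise}.
\]
Let $\mathcal G$ be the countable family of all functions $(\cK U_y)^+$, $(\cK U_y)^-$ and $\sqrt{(\cK U_y)^+(\cK U_y)^-}$ that arise in this way. They are strictly positive. To \emph{attach} a function $g$ of $j$ spins means to multiply the weight by $g(\sigma_{x_1},\dots,\sigma_{x_j})$, where $x_1,\dots,x_j$ are fresh independent uniform vertices.

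Let $N$ be uniform on $\{n-\lfloor\sqrt n\rfloor,\dots,n\}$. The \emph{perturbed system} lives on the subgraph of $G$ induced by $\{1,\dots,N\}$. We start from the weight
\[
\exp\Big(\beta\sum_{\{x,y\}\in E,\ x,y\le N}\sigma_x\sigma_y+uM-\frac{d\theta}{2n}M^2\Big),\qquad M=\sum_{x\le N}\sigma_x,
\]
and attach an independent Poisson$(j_n)$ number of copies of each of the first $j_n$ members of $\mathcal G$. Here $j_n\to\infty$ so slowly that the total number of arguments of the attached functions, and the sum of their norms $\|\log g\|_\infty$, have mean $O(\log n)$. Write $\langle\cdot\rangle$ for the resulting Gibbs average.

Let $\sigma^u$ be a sample from this Gibbs measure, completed by spins $-1$ at the last $n-N$ vertices. Whp only $o(n)$ edges touch those vertices. So whp the conditional law of $\sigma^u$, given $G$ and the perturbation, is at most
\begin{equation}\label{dens}
e^{o(n)}\,\hat w_u/Z(u).
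\end{equation}
By \eqref{conc}, $M/n\to a$ in probability.

The purpose of the perturbation is the following identity. If $g_1,\dots,g_j\in\mathcal G$ are evaluated at fresh independent uniform vertices, then
\begin{equation}\label{add}
\EE\log\langle g_1\cdots g_j\rangle=\sum_{i=1}^j\EE\log\langle g_i\rangle+o(1).
\end{equation}
Indeed, $\langle g_1\cdots g_j\rangle/\langle g_1\rangle$ is the average of $g_2\cdots g_j$ in the system with one more copy of $g_1$. Its logarithm is bounded, and the total variation distance between $\mathrm{Poi}(j_n)+1$ and $\mathrm{Poi}(j_n)$ tends to $0$. Now induct on $j$.

Fix $\ft$ and identify the vertices of $\partial_r\ft$ with fresh uniform vertices. Let $Q_x^\pm$ be the Gibbs measure multiplied by $U_x^\pm$, so that
\[
\cD(Q_x)=\log\langle U_x^+\rangle+\log\langle U_x^-\rangle-2\log\big\langle\sqrt{U_x^+U_x^-}\big\rangle .
\]
Apply \eqref{add} to each of the three terms. For $x\notin\partial_r\ft$ this gives $\EE\cD(Q_x)=\sum_y\EE\cD(\cK Q_y)+o(1)$, with $y$ ranging over the children of $x$. Lemma~\ref{lem:hell} then yields
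\begin{equation}\label{p2s}
\EE\cD(Q_o)\le C\theta^{2r}|\partial_r\ft|+o(1),\qquad C=-\theta^{-2}\log(1-\theta^2).
\end{equation}

\step3 To \emph{graft} $\ft$ onto the perturbed system, identify $\partial_r\ft$ with fresh uniform vertices, treat the other $\ell$ vertices of $\ft$ as new spins with field $k$, and give each edge of $\ft$ the coupling $\beta$.

We claim that the perturbed system, rooted at a uniform vertex $o$, can be coupled with a system onto which the first $r$ generations of $\T$ have been grafted, in the following sense. The rooted graphs are whp isomorphic, and the total variation distance between the Gibbs measures tends to $0$ in probability.

To see this, reveal the edges incident to the vertices at distance less than $r$ from $o$. The probability of finding $\ft$ converges to its Galton-Watson probability, uniformly in $N$. Condition on this outcome, remove these $\ell$ vertices, and relabel the others uniformly at random. Whp no removed vertex is an argument of an attached function. Up to an error $o(1)$ in total variation, what is left is a perturbed system on $N-\ell$ vertices, in which $\partial_r\ft$ sits at independent uniform vertices. The laws of $N-\ell$ and $N$ are at distance $O(\ell/\sqrt n)$. Finally, the removed spins feel the field $u-d\theta M/n+O(1/n)$, where $M$ is the sum of the remaining spins. This field tends to $k$ in probability. All factors that involve removed spins are bounded away from $0$ and $\infty$, so replacing the field by $k$ changes the Gibbs measure by $o(1)$. This proves the claim. The same proof works for two uniform roots and two independent trees.

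\step4 In the grafted system, the law of the old spins given $\sigma_o=\pm1$ is the normalisation of $Q_o^\pm$. Average \eqref{p2s} over the tree, using that distances are bounded by $1$. The expected total variation distance between these two laws then has $\limsup$ at most $\sqrt{C\rho^r}$. Any fixed number of further uniform vertices are whp old vertices. Use Step 3, let $r\to\infty$, and induct on the number of vertices. We obtain:
\begin{quote}
$(*)$ For fixed $j$, the law under $\langle\cdot\rangle$ of the spins at $j$ uniform vertices is, in probability, within $o(1)$ of the product of its marginals.
\end{quote}

\step5 Put $z_x=\atanh\langle\sigma_x\rangle$, and let $\pi_n$ be the empirical law of the $z_x$ on the compact space $[-\infty,\infty]$. Graft a fixed tree $\ft$, and apply $(*)$ to $\partial_r\ft$ together with one more uniform vertex. This has two consequences. First, grafting changes $\pi_n$ by $o(1)$ in the weak topology. Second, the spins on $\ft$ asymptotically follow the Ising measure with field $k$ at depths less than $r$ and independent $\pi_n$-distributed fields at depth $r$.

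Let $\pi$ be a subsequential limit in law of $\pi_n$. Let $\pi'$ be the law of $k+\sum_{i\le\mathrm{Poi}(d)}f(z^{(i)})$, where the $z^{(i)}$ are independent with law $\pi$. Let $\psi$ and $\Phi$ be continuous functions of a field and of a law, respectively. Since $o$ is uniform, $\EE[\psi(z_o)\Phi(\pi_n)]$ tends to $\EE[\pi(\psi)\Phi(\pi)]$. By Step 3 with $r=1$ and the two consequences above, it also tends to $\EE[\pi'(\psi)\Phi(\pi)]$. Hence $\pi=\pi'$ a.s. Moreover $\int\tanh\,d\pi=a$, because $M/n\to a$. Thus $\pi$ solves \eqref{rde}. By Lemma~\ref{lem:curve} it is the law of $X_u$, and so
\[
a=\alpha(u),\qquad k=b(u).
\]
The variables $X_u(\T_x)$, $x\in\partial_r\T$, are independent with this law. Therefore the marked ball around a uniform vertex of $(G,\sigma^u)$ converges in law to that of $(\T,\nu_u)$. With two roots we get two independent copies. By Chebyshev's inequality, $\sigma^u$ converges locally to $\nu_u$.

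\step6 We have shown that $\Psi'=\alpha$ almost everywhere, so $\Psi(u)=\int_0^u\alpha$. This limit does not depend on the subsequence and is differentiable everywhere. Steps 1--5 therefore apply to every $u$ along the full sequence.

Now let $k$ be arbitrary. If $m(\sigma)=\alpha(u)+o(1)$, then the identity $I(\alpha(u))=u\alpha(u)-\Psi(u)$ gives
\[
\frac{\hat w_u(\sigma)}{Z(u)}=W_k(\sigma)\,e^{n[(u-k)\alpha(u)-\frac12d\theta\alpha(u)^2-\Psi(u)]+o(n)}=W_k(\sigma)\,e^{nR_k(\alpha(u))+o(n)} .
\]
Together with \eqref{dens}, this proves (a).

The lower bound in (b) follows from (a) by taking $\alpha(u)$ in the interior of $J$. For the upper bound, the exponential Chebyshev inequality gives $\hat w_0(m\in J')\le Z(0)\exp(-n\min_{J'}I+o(n))$ for every closed interval $J'$. Cover $J$ by short intervals, and use $w_k=\hat w_0\exp(n[\frac12d\theta m^2+km])$.
\end{proof}

\section{A coupling scheme}\label{s:coupling}

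In Section~\ref{ss:relax} we run the dynamics from $\nu_u$ with a different field (Lemma~\ref{lem:relax}). In Section~\ref{ss:order} we identify its limit (Lemma~\ref{lem:order}). In Section~\ref{ss:sync} we show that two trajectories with the same limit merge (Lemma~\ref{lem:sync}).

\subsection{Relaxation on the tree}\label{ss:relax}

Give each vertex $x$ two rate-one Poisson clocks, labelled $+$ and $-$, whose rings carry independent uniform marks in $[0,1]$. In the dynamics with field $k$, a ring of the clock $\pm$ sets the spin at $x$ to $\pm1$ when its mark is at most $\exp(\pm2[k+\beta\sum_{y\sim x}\sigma_y])$. This produces the Metropolis rates. We call the clocks and marks the \emph{noise}, and always take it independent of the graph and the initial configurations. For a given noise, $\xi_t$ is increasing in $\xi_0$ and in the fields.

The same construction works on $\T$. Indeed, for depth $r$ to affect $\xi_t(o)$, the vertices on some path from depth $r-1$ to $o$ must ring in order before time $t$. This has probability at most $(2dt)^r/r!$. We will use two consequences. First, Gibbs measures are invariant, since they are invariant when the spins outside a ball are frozen. Second, write $a_t=\EE\xi_t(o)$ for the dynamics on $\T$ started from $\nu_u$. Then the dynamics on $G$ started from $\sigma^u$, with the same field, satisfies
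\begin{equation}\label{lln}
m(\xi_t)\to a_t\qquad\text{for every fixed }t.
\end{equation}
To see this, approximate each spin by the outcome of the dynamics inside a large ball around it, and note that most pairs of balls are disjoint.

We also allow $u=-\infty$, with $X_{-\infty}=b(-\infty)=-\infty$, with $\nu_{-\infty}$ the all-minus state, and with $\sigma^{-\infty}=\boxminus$.

\begin{lemma}[{\bf Monotone relaxation}]\label{lem:relax}
Let $k\ge b(u)$, and run the dynamics with field $k$ from $\nu_u$. Then $F_k^jX_u\uparrow X_{u'}$ as $j\to\infty$, for some $u'\ge u$ with $b(u')=k$. Moreover $\nu_u\preceq\nu_{u'}$, and $a_t$ is continuous and non-decreasing with limit $\alpha(u')$. For $k\le b(u)$ the same holds with all orders reversed.
\end{lemma}

\begin{proof}
Since $F_kX_u\ge X_u$, the iterates increase to a fixed point of $F_k$, which is some $X_{u'}$ by Lemma~\ref{lem:curve}. The measure $\nu_u$ is invariant for the smaller field $b(u)$. So the law of $\xi_t$ dominates $\nu_u$, and by the Markov property it increases with $t$. It stays below the invariant measure $\nu_{u'}$. Continuity holds because the rates are bounded. It remains to show that $\lim_ta_t\ge\EE\tanh F_k^jX_u$ for every $j$.

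If $u=-\infty$, freeze the spins at depth $j$ at $-1$. The resulting finite chain lies below $\xi_t$, and its equilibrium magnetization at the root is $\tanh F_k^jX_{-\infty}$.

If $u$ is finite, use the field $k$ at depths less than $j$ and the field $b(u)$ elsewhere. This dynamics $\tilde\xi_t$ lies below $\xi_t$. It leaves invariant the measure $\tilde\nu$ obtained by tilting $\nu_u$ with the extra field $k-b(u)$ at depths less than $j$. This measure is equivalent to $\nu_u$, and its magnetization at the root is $\tanh F_k^jX_u$. By the ergodic theorem, it suffices to show that $\tilde\xi_t$ started from $\tilde\nu$ is ergodic for a.e.\ $\T$.

Suppose that $1_A(\tilde\xi_1)=1_A(\tilde\xi_0)$ a.s. Add one ring at a vertex $x$, with uniform time in $[0,1]$, uniform label and uniform mark. The new noise has a law that is absolutely continuous with respect to the old one, so the identity still holds. With positive conditional probability, the new ring comes after all rings at $x$ and its neighbours, and flips the spin at $x$. Hence $1_A(\tilde\xi_1^x)=1_A(\tilde\xi_1)$ a.s. So $A$ agrees with a tail event up to a null set, and is trivial by Lemma~\ref{lem:tail}.
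\end{proof}

\subsection{Ordering of the fixed points}\label{ss:order}

Call $k$ \emph{regular} if the equation $b(u)=k$ has finitely many roots and $b-k$ changes sign at each of them. Almost every $k$ is regular. Indeed, $b$ is Lipschitz with $|b(u)-u|\le d\theta$, so almost every level set is finite, and $b$ has only countably many strict local extrema.

For regular $k$, list the roots as $u_0<u_1<\dots<u_{2\ell}$, and put $u_{-1}=-\infty$ and $u_{2\ell+1}=\infty$. We call $u_{2i}$ a \emph{well}, and $(u_{2i-1},u_{2i+1})$ its \emph{$k$-basin}. We include $-\infty$ in the first basin. Inside a basin, $b<k$ to the left of the well and $b>k$ to its right.

The family $X_u$ need not be increasing in $u$: if the root has no children, then $X_u=b(u)$. The next lemma provides the monotonicity we need.

\begin{lemma}[{\bf Ordering}]\label{lem:order}
\mbox{}
\begin{itemize}
\item[(a)] If $u<u'$ and $b(u)<b(u')$, then $X_u\le X_{u'}$ a.s.
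\item[(b)] If $k$ is regular and $u$ lies in the $k$-basin of the well $u_*$, then $F_k^jX_u\to X_{u_*}$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a pair $(u,u')$ \emph{ordered} if $X_u\le X_{u'}$ a.s. The ordered pairs form a closed subset of $\R^2$.

\step1 They also form an open subset of $\{b(u)<b(u')\}$. Indeed, put $Y=(X_u-X_{u'})_+$ and $c=b(u')-b(u)$. The fixed point equations give $Y\le(\Sigma-c)_+$, where $\Sigma=\theta\sum_xY(\T_x)$ is summed over the children of the root. Near an ordered pair with $c>0$ we have $\EE\Sigma\le c$, by continuity. Hence $\EE Y^2\le\operatorname{Var}\Sigma=\rho\,\EE Y^2$, and so $Y=0$.

\step2 Let $k$ be regular and let $u_{2i}$ be a well. Run the dynamics with field $k+\epsilon$ from $\sigma^{u_{2i}}$. At every time its $(k+\epsilon)$-level is at most $R_{k+\epsilon}(a_0)$. By \eqref{lln} and Proposition~\ref{prop:real}(b), $R_{k+\epsilon}(a_t)\le R_{k+\epsilon}(a_0)$. Therefore
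\[
R_k(a_t)\le R_k(a_0)+2\epsilon\qquad\text{for all }t.
\]
By \eqref{Rprime}, $R_k$ increases strictly on the right half of the basin, and $a_t$ is continuous. So for small $\epsilon>0$ the limit in Lemma~\ref{lem:relax} is some $u^+\in(u_{2i},u_{2i+1})$, and $X_{u^+}\ge X_{u_{2i}}$. In the same way, the field $k-\epsilon$ gives $u^-\in(u_{2i-1},u_{2i})$ with $X_{u^-}\le X_{u_{2i}}$.

\step3 The rectangle $(u_{2i-1},u_{2i})\times(u_{2i},u_{2i+1})$ is connected, lies in $\{b(u)<b(u')\}$, and contains the ordered pair $(u^-,u^+)$. By Step 1, every pair in its closure is ordered. In particular $X_{u_0}\le X_{u_1}\le\dots\le X_{u_{2\ell}}$.

For (a), choose a regular $k\in(b(u),b(u'))$. Then $u$ is in the left half of a basin $i$, and $u'$ is in the right half of a basin $j\ge i$. Thus $X_u\le X_{u_{2i}}\le X_{u_{2j}}\le X_{u'}$. For (b), the iterates $F_k^jX_u$ stay between $X_u$ and $X_{u_*}$. The only root of $b=k$ between $u$ and $u_*$ is $u_*$ itself.
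\end{proof}

\subsection{Synchronization}\label{ss:sync}

Two configurations with the same local limit may be far apart in Hamming distance. In a well, the common noise brings them together.

\begin{lemma}[{\bf Synchronization}]\label{lem:sync}
Let $k$ be regular, and let $u,u'$ lie in the same $k$-basin. Let $\xi_t,\xi_t'$ be the dynamics on $G$ with field $k$ and a common noise, started from $\sigma^u,\sigma^{u'}$. Then
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\tfrac1n\,\EE\dist(\xi_t,\xi'_t)=0 .
\]
\end{lemma}

\begin{proof}
Let $u_*$ be the well of the basin. We work first on the tree and then on the graph.

\step1 Given $\T$ and the noise, let $A$ be the set of initial configurations that lead to spin $+1$ at the root at time $t$. It is increasing, and depends only on the spins in a finite set $\Lambda$. Put $p_t=\nu_{u_*}(A)$. We claim that
\begin{equation}\label{forget}
\EE[p_t(1-p_t)]\to0\qquad\text{as }t\to\infty .
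\end{equation}
Pick $v>u_*$ in the same basin, and put $\epsilon=b(v)-k>0$. Let $M_\Lambda=\sum_{x\in\Lambda}\sigma_x$, and let $q(s)$ be the probability of $A$ under $\nu_{u_*}$ tilted by $e^{sM_\Lambda}$. The function $M_\Lambda-2\cdot1_A$ is increasing, so the FKG inequality gives
\[
q'(s)=\operatorname{Cov}_s(1_A,M_\Lambda)\ge2q(s)(1-q(s)).
\]
Integrating, we get $q(\epsilon)-p_t\ge(1-e^{-2\epsilon})p_t(1-p_t)$. On a ball with $\Lambda$ in its interior, all fields of $\nu_v$ are at least those of the measure tilted with $s=\epsilon$, because $X_v\ge X_{u_*}$. Hence
\[
(1-e^{-2\epsilon})\,\EE[p_t(1-p_t)]\le\EE[\nu_v(A)]-\EE[\nu_{u_*}(A)].
\]
The last term equals $\frac12(1+\alpha(u_*))$ by invariance. The term before it tends to the same value, by Lemmas~\ref{lem:relax} and~\ref{lem:order}(b). This proves \eqref{forget}.

\step2 Let $\eta_t=+1$ if $p_t\ge\frac12$, and $\eta_t=-1$ otherwise. This is a function of the tree and the noise alone. By \eqref{forget}, the root spin of the dynamics started from $\nu_{u_*}$ equals $\eta_t$ with probability tending to $1$ as $t\to\infty$. The same is true for the dynamics started from $\nu_u$. Indeed, $\nu_u$ and $\nu_{u_*}$ can be coupled in an ordered way, and the root spins then differ with probability $\frac12|a_t-\alpha(u_*)|$, which tends to $0$. The same applies to $\nu_{u'}$.

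For fixed $t$, approximate $\eta_t$ in probability by a function of a finite ball and its noise. Evaluate this function at a uniform vertex $o$ of $G$. By local convergence, it agrees with both $\xi_t(o)$ and $\xi_t'(o)$ with probability close to $1$, provided $t$, then the radius, and then $n$ are large.
\end{proof}

\section{Dirichlet form estimates}\label{s:dir}

Section~\ref{ss:flat} shows that an almost subharmonic decreasing function is locally flat (Lemmas~\ref{lem:energy}--\ref{lem:flat}). Section~\ref{ss:prop} uses the coupling to carry its value across the barriers (Proposition~\ref{prop:prop}).

\subsection{Local flatness}\label{ss:flat}

Write $W=W_h$. For $\psi\colon S_n\to\R$ put
\[
\cE_a(\psi)=\sum\min\{W(\sigma),W(\sigma')\}\,[\psi(\sigma)-\psi(\sigma')]^2,
\]
where the sum runs over unordered pairs of neighbouring configurations in $\{m\le a\}$. The Dirichlet form of the dynamics is $\cE=\cE_1$.

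\begin{lemma}[{\bf Dirichlet form below a given magnetization}]\label{lem:energy}
Let $\lambda\ge0$. If $\varphi\colon S_n\to[0,1]$ is decreasing and $\cL\varphi\ge-\lambda$, then $\cE_a(\varphi)\le\lambda W(m\le a)$ for every $a$.
\end{lemma}

\begin{proof}
The sum of $W\varphi\cdot(-\cL\varphi)$ over $\{m\le a\}$ is at most $\lambda W(m\le a)$. It equals $\cE_a(\varphi)$ plus the sum of $\min\{W(\sigma),W(\sigma')\}\varphi(\sigma)[\varphi(\sigma)-\varphi(\sigma')]$ over neighbours with $m(\sigma)\le a<m(\sigma')$. These terms are non-negative because $\sigma\le\sigma'$.
\end{proof}

\begin{lemma}[{\bf Local flatness}]\label{lem:flat}
For every $\delta>0$ there is an $\epsilon=\epsilon(\delta,d,\beta,h)>0$ with the following property. Let $\sigma$ have $h$-level at most $L$, with $m(\sigma)\le a$ whp. Let $\psi\colon S_n\to[0,1]$ depend on $G$ and satisfy $\cE_{a+\delta}(\psi)\le e^{-n(L+\delta)}$ whp. Then
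\[
\operatorname{osc}(\sigma):=\max\{|\psi(\sigma')-\psi(\sigma)|\colon\dist(\sigma,\sigma')\le\epsilon n\}\to0 .
\]
\end{lemma}

\begin{proof}
Whp $\sum_x\deg(x)^2\le Cn$, so any $\epsilon n$ vertices have total degree at most $\sqrt{C\epsilon}\,n$. Hence there is a $\kappa$, tending to $0$ with $\epsilon$, such that each Hamming ball of radius $\epsilon n$ has at most $e^{\kappa n}$ points and $W$ varies on it by at most a factor $e^{\kappa n}$. Choose $\epsilon$ such that $2\epsilon\le\delta$ and $3\kappa\le\delta$. By Cauchy-Schwarz along a shortest path, $\operatorname{osc}(\eta)^2$ is at most $n$ times the sum of the squared increments of $\psi$ over the neighbouring pairs in the ball around $\eta$. Therefore
\[
\sum_{\eta\colon m(\eta)\le a}W(\eta)\operatorname{osc}(\eta)^2\le ne^{2\kappa n}\cE_{a+\delta}(\psi)\le ne^{-nL-\kappa n}.
\]
The bound on the level now gives the claim.
\end{proof}

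\subsection{Crossing the barriers}\label{ss:prop}

\begin{proposition}[{\bf Propagation}]\label{prop:prop}
Let $u\in\R$ satisfy $b(u)\ge h$, and let $\gamma>\Gamma(\alpha(u))$. Let $\varphi\colon S_n\to[0,1]$ be a decreasing function, depending on $G$, with $\varphi(\boxminus)=1$ and $\cL\varphi\ge-e^{-n\gamma}$. Then $\varphi(\sigma^u)\to1$.
\end{proposition}

\begin{proof}
Choose regular values $k_1<k_2<h$ with $\Gamma(\alpha(u))+2(h-k_1)<\gamma$. Call $v\in[-\infty,u]$ \emph{good} if $\varphi(\sigma^v)\to1$. Thus $-\infty$ is good.

\step1 Let $k\in\{k_1,k_2\}$. Suppose that $v$ is good, that $v'\le u$ lies in the same $k$-basin, and that $b(v')\ge k$. We show that $v'$ is good.

Run $\xi_t,\xi_t'$ from $\sigma^v,\sigma^{v'}$ with field $k$ and a common noise. The process $\xi_t$ lies below the process with field $h$, and $\varphi$ is decreasing. So for fixed $t$,
\begin{equation}\label{subm}
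\EE\varphi(\xi_t)\ge\EE\varphi(\sigma^v)-te^{-n\gamma}\to1 .
\end{equation}
Put $a'=\alpha(v')$ and $L=R(a')+2(h-k)$. The $k$-level of $\xi'_t$ is at most $R_k(a')\le R(a')+h-k$, and $W_k\le e^{n(h-k)}W$. So its $h$-level is at most $L$. Since $b(v')\ge k$, Lemma~\ref{lem:relax} and \eqref{lln} give $m(\xi_t')\le a'+o(1)$ whp. Furthermore,
\[
L-\min_{[-1,a']}R\le\Gamma(\alpha(u))+2(h-k)<\gamma .
\]
By Lemma~\ref{lem:energy} and Proposition~\ref{prop:real}(b), there is thus a $\delta>0$ with $\cE_{a'+2\delta}(\varphi)\le e^{-n(L+\delta)}$ whp. So Lemma~\ref{lem:flat} applies to $\xi_t'$ for every fixed $t$, with an $\epsilon$ that does not depend on $t$.

In a time interval of length at most $\epsilon/4$, whp fewer than $\epsilon n$ clocks ring. Finitely many applications of Lemma~\ref{lem:flat} therefore give $\varphi(\xi'_t)-\varphi(\sigma^{v'})\to0$. One more application, together with \eqref{subm}, gives
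\[
\liminf_{n\to\infty}\EE\varphi(\sigma^{v'})\ge1-\limsup_{n\to\infty}\PP\big(\dist(\xi_t,\xi_t')>\epsilon n\big).
\]
Let $t\to\infty$ and use Lemma~\ref{lem:sync}.

\step2 The first $k_2$-basin contains a good point. Suppose that a $k_2$-basin with right endpoint $z<u$ contains a good point. By Step 1, the points just to the left of $z$ are good. Since $b(z)=k_2>k_1$, a neighbourhood of $z$ lies in a single $k_1$-basin and satisfies $b>k_1$. By Step 1 again, the points just to the right of $z$ are good, and they lie in the next $k_2$-basin. After finitely many such moves we reach the $k_2$-basin of $u$. As $b(u)>k_2$, Step 1 shows that $u$ is good.
\end{proof}

\section{Proof of the main metastability theorem}\label{s:main}

We treat the three parts of Theorem~\ref{thm:main} in turn. Throughout we use that whp $\min\mu_n\ge e^{-Cn}$ for a constant $C$.

\subsection{Crossover time}

Let $\Omega=\{m<a\}$, and let $\lambda$ be the smallest eigenvalue of $-\cL$ with killing outside $\Omega$:
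\[
\lambda=\min\Big\{\cE(\psi)\Big/\sum_\sigma W(\sigma)\psi(\sigma)^2\colon\ \psi\not\equiv0,\ \psi=0\text{ outside }\Omega\Big\}\le n .
\]
The set $\Omega$ is connected. So the corresponding eigenfunction $\varphi$ is a multiple of the limit of $\sigma\mapsto e^{\lambda t}P_\sigma(\tau_a>t)$ as $t\to\infty$, which is decreasing. Normalise it by $\varphi(\boxminus)=1$. Then $0\le\varphi\le1$ and $\cL\varphi\ge-\lambda$ on all of $S_n$. The identity $e^{-\lambda t}=E_\boxminus[\varphi(\xi_t);\tau_a>t]$ and the spectral theorem give
\begin{equation}\label{sandwich}
e^{-\lambda t}\le P_\boxminus(\tau_a>t)\le\mu_n(\boxminus)^{-1/2}e^{-\lambda t}.
\end{equation}
Both claims in (a) therefore follow once we show that $-\frac1n\log\lambda\to\Gamma(a)$.

\step1 We first bound $\lambda$ from above. If $\Gamma(a)=0$, then $\lambda\le n$ suffices. Otherwise $\Gamma(a)=R(a_2)-R(a_1)$ for some $a_1<a_2\le a$. Take $\psi=1_{\{m<a_2\}}$. By Proposition~\ref{prop:real}(b),
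\begin{equation}\label{cut}
\cE(\psi)\le nW(|m-a_2|\le\tfrac2n)\le e^{-nR(a_2)+o(n)},\qquad W(m<a_2)\ge e^{-nR(a_1)-o(n)} .
\end{equation}
Hence $\lambda\le e^{-n\Gamma(a)+o(n)}$.

\step2 For the lower bound, let $\gamma>\Gamma(a)$, and choose $a'\in(a,1)$ with $\Gamma(a')<\gamma$. Let $u$ be the smallest number with $u\ge\alpha^{-1}(a')$ and $b(u)\ge h$. Then $R$ decreases on $[a',\alpha(u)]$, so $\Gamma(\alpha(u))=\Gamma(a')<\gamma$. Apply Proposition~\ref{prop:prop} to the function that equals $\varphi$ if $\lambda\le e^{-n\gamma}$, and is identically $1$ otherwise. Whp $m(\sigma^u)>a$, in which case $\varphi(\sigma^u)=0$. It follows that $\PP(\lambda\le e^{-n\gamma})\to0$. \qed

\subsection{Mixing time}

Let $\lambda_\star\le2n$ be the spectral gap. The standard bounds for reversible chains are $(\log2)/\lambda_\star\le t_{\rm mix}\le\log(4/\min\mu_n)/\lambda_\star$. So we must show that $-\frac1n\log\lambda_\star\to\Gamma^\star$.

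\step1 If $\Gamma^\star>0$, then it is attained at some $a_1<a_2<a_3$. The variance of $1_{\{m<a_2\}}$ is at least $\frac12\min\{\mu_n(m<a_2),\mu_n(m\ge a_2)\}$. As in \eqref{cut}, we get $\lambda_\star\le e^{-n\Gamma^\star+o(n)}$.

\step2 The eigenvalue $\lambda_\star$ has an increasing eigenfunction $\phi$, as observed by Nacu \cite{Nacu}. Indeed, the increasing functions span all functions, so some increasing $\psi$ has a non-zero projection on the eigenspace. This projection is $\lim_te^{\lambda_\star t}(e^{t\cL}\psi-\mu_n(\psi))$, which is increasing. Since $\phi$ has mean zero, $\phi(\boxminus)<0<\phi(\boxplus)$.

Let $\gamma>\Gamma^\star$. On the event $\lambda_\star\le e^{-n\gamma}$, put
\[
\varphi^-=[\phi/\phi(\boxminus)]_+,\qquad\varphi^+=[\phi/\phi(\boxplus)]_+,
\]
and otherwise put $\varphi^\pm\equiv1$. By convexity, $\cL\varphi^\pm\ge-e^{-n\gamma}$. The global minimum of $R$ is attained at some $\alpha(u)$ with $b(u)=h$, and $\Gamma(\alpha(u))\le\Gamma^\star$. Proposition~\ref{prop:prop} gives $\varphi^-(\sigma^u)\to1$. Reverse all spins and the sign of $h$. This leaves $\Gamma^\star$ unchanged, and $-\sigma^u$ has the properties required of $\sigma^{-u}$. So the same proposition gives $\varphi^+(\sigma^u)\to1$. But $\varphi^-\varphi^+\equiv0$ on the event $\lambda_\star\le e^{-n\gamma}$. The probability of this event therefore tends to $0$. \qed

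\subsection{Exponential law}

Under the hypothesis of (c), $\mathbf m$ is the unique minimiser of $R$ on $[-1,a]$, and $\Gamma(a)>0$. So whp $\lambda$ is exponentially small. Let $\pi=\mu_n(\cdot\mid\Omega)$. By Proposition~\ref{prop:real}(b), a sample from $\pi$ has $h$-level at most $R(\mathbf m)$, and its magnetization tends to $\mathbf m$.

\step1 Run $\xi_t\le\xi_t'$ from $\boxminus$ and from $\pi$, with field $h$ and a common noise. The law of $\xi_t'$ killed outside $\Omega$ is bounded by $\pi$. For fixed $t$ the probability of being killed is thus at most $tn\,\pi(m\ge a-\frac2n)\to0$, and the law of $\xi'_t$ is within $o(1)$ of $\pi$ in total variation. By Lemma~\ref{lem:relax} and \eqref{lln}, $m(\xi_t)\to a_t$. Here $a_t\uparrow\mathbf m$, because $F_h^jX_{-\infty}$ tends to the smallest fixed point. Since the two processes are ordered, $\frac1n\dist(\xi_t,\xi_t')\to\frac12(\mathbf m-a_t)$.

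By Lemma~\ref{lem:flat}, we can therefore fix $t_0$ such that
\begin{equation}\label{trans}
E_\boxminus\psi(\xi_{t_0})-\pi(\psi)\to0\quad\text{whenever }0\le\psi\le1\text{ and }\cE(\psi)=O(\lambda W(\Omega)).
\end{equation}

\step2 The eigenfunction satisfies $\cE(\varphi)\le\lambda W(\Omega)$ and $E_\boxminus\varphi(\xi_{t_0})\ge e^{-\lambda t_0}$. So \eqref{trans} gives $\pi(\varphi)\to1$. Next put $\psi_s(\sigma)=P_\sigma(\tau_a>s/\lambda)$. The spectral theorem gives $\cE(\psi_s)\le\lambda W(\Omega)/s$. Also
\[
0\le\pi(\psi_s)-e^{-s}\pi(\varphi)=E_\pi[1-\varphi(\xi_{s/\lambda});\tau_a>s/\lambda]\le\pi(1-\varphi)\to0 .
\]
By \eqref{sandwich}, $P_\boxminus(\tau_a\le t_0)\le\lambda t_0\to0$. Hence \eqref{trans} and the Markov property give $P_\boxminus(\tau_a>t_0+s/\lambda)\to e^{-s}$. So $\lambda\tau_a$ is asymptotically exponential with mean $1$. Finally, monotonicity gives $P_\boxminus(\tau_a>jt)\le P_\boxminus(\tau_a>t)^j$ for integers $j\ge1$. This provides uniform integrability, and $\lambda E_\boxminus[\tau_a]\to1$. \qed

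\section{The metastable regime and the Kesten-Stigum threshold}\label{s:regime}

Section~\ref{ss:regime} proves Theorem~\ref{thm:regime}, and Section~\ref{ss:zero} proves Theorem~\ref{thm:zero}.

\subsection{The critical field}\label{ss:regime}

\begin{lemma}[{\bf Shape of $b$}]\label{lem:shape}
There is a $\bar u\ge0$ such that $b\le0$ on $[0,\bar u]$, while $b$ is positive and strictly increasing on $(\bar u,\infty)$.
\end{lemma}

\begin{proof}
If $u>0$ and $b(u)>0$, then $X_u\ge X_0=0$ by Lemma~\ref{lem:order}(a). By \cite[Lemma 2.3]{DM}, for $k>0$ the equation $X\overset{\rm law}{=}k+\sum_{i\le\mathrm{Poi}(d)}f(X^{(i)})$ has only one solution supported on $[0,\infty)$. So $b$ is injective on the open set $\{u>0\colon b(u)>0\}$. This set can then have no bounded component, and it contains all large $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regime}]
We have $b(u)=(1-d\theta)u+O(u^2)$, so $\chi>0$. By symmetry we may take $h\ge0$.

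If $h<\chi$, then there is a $u<0$ with $b(u)>h>b(-u)$. So $R$ increases at one point and decreases at a later point, which gives $\Gamma^\star>0$. Also $b=h$ has several roots, and the corresponding Gibbs measures have different mean magnetizations.

If $h\ge\chi$, then Lemma~\ref{lem:shape} shows that $R$ is non-increasing up to $\mathbf s$ and increasing afterwards, so $\Gamma^\star=0$. If $h>\chi$, then $F_h$ has a single fixed point. The plus and minus boundary conditions then give the same Gibbs measure, which is therefore unique.

For all $h\ge0$, the same lemma shows that $\mathbf s$ minimises $R$ on $[0,1]$ and that $R$ increases on $[\mathbf s,1]$. Since $R(a)\le R(-a)$ for $a\ge0$, the point $\mathbf s$ is a global minimiser. Hence $\Gamma^\star=\Gamma(\mathbf s)$.
\end{proof}

\subsection{Zero field}\label{ss:zero}

At zero field, $Z(0)$ is essentially the likelihood ratio of a stochastic block model. We use the second moment computation of \cite{MNS1} and a planting argument in the spirit of \cite{CKPZ}. We also need the following theorem of Massouli\'e \cite{Mas} and Mossel, Neeman and Sly \cite{MNS2}. Let $\sigma$ be uniform on $S_n$, and join each pair $x,y$ independently with probability $s(1+\theta\sigma_x\sigma_y)/n$. If $s\theta^2>1$, then there are $c>0$ and a function $\hat\sigma\in S_n$ of the graph such that $|\sum_x\hat\sigma_x\sigma_x|\ge cn$ with probability tending to $1$.

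\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Let $\PP_s$ be the law of the multigraph with independent Poisson$(s/n)$ multiplicities. For $s=d$ it can be coupled with $G$ so that the expected number of differing edges is $O(1)$. We may therefore use it to study $\frac1n\log Z(0)$. Under $\QQ_s$, draw $\sigma$ uniformly, and then draw multiplicities with means $s(1+\theta\sigma_x\sigma_y)/n$. The likelihood ratio of the multigraph is
\[
Y_s=2^{-n}\sum_\sigma e^{-\frac{s\theta}n\sum_{x<y}\sigma_x\sigma_y}\prod_{\{x,y\}\in E}(1+\theta\sigma_x\sigma_y),\qquad
Y_d=\frac{e^{d\theta/2}\,Z(0)}{2^n(\cosh\beta)^{|E|}} .
\]

\noindent(a) Under $\PP_d$ we have $\EE Y_d=1$ and $\EE Y_d^2\le\EE e^{\rho S^2/2n}\le(1-\rho)^{-1/2}$, where $S$ is a sum of $n$ independent uniform signs. So $Y_d\ge\frac12$ with probability bounded away from $0$, and $Y_d\le n$ whp. Since $\frac1n\log Z(0)$ and $|E|/n$ concentrate, $\frac1n\log Z(0)\to\log2+\frac d2\log\cosh\beta$. By Lemma~\ref{lem:shape} and symmetry, $\Gamma^\star=\Gamma(0)=R(0)-\min R=-\min R$. By Proposition~\ref{prop:real}(b), this is the limit of $\frac1n\log W_0(S_n)$, which equals $\Gamma_{\rm B}$.

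\medskip\noindent(b) Let $K(s)$ be the mean of $\log Y_s$ under $\QQ_s$. Let $c_{xy}$ be the conditional mean of $\sigma_x\sigma_y$ given the multigraph. As $s$ grows, an edge $\{x,y\}$ appears at rate $(1+\theta c_{xy})/n$, and multiplies $Y_s$ by $1+\theta c_{xy}$. Hence
\[
K'(s)=\frac1n\sum_{x<y}\EE_{\QQ_s}\big[(1+\theta c_{xy})\log(1+\theta c_{xy})-\theta c_{xy}\big]\ge\frac{\theta^2}{3n}\sum_{x<y}\EE_{\QQ_s}[c_{xy}^2].
\]
Merging multiple edges turns $\QQ_s$ into the block model above, up to $o(1)$ in total variation. So if $s\theta^2>1$, then
\[
(c^2-o(1))n^2\le\sum_{x,y}\EE_{\QQ_s}[\hat\sigma_x\hat\sigma_yc_{xy}]\le n\Big(\sum_{x,y}\EE_{\QQ_s}[c_{xy}^2]\Big)^{1/2}.
\]
By Fatou's lemma, $K(d)\ge2c_1n$ for some $c_1>0$ and all large $n$.

Adding an edge changes $\log Y_d$ by a bounded amount. Given $\sigma$, the multigraph consists of a Poisson number of independent edges, with mean $O(n)$. Changing one spin of $\sigma$ changes the conditional mean of $\log Y_d$ by $O(1)$. Poisson tail bounds and Azuma's inequality, first for the edges and then for the spins, give $\QQ_d(\log Y_d\le c_1n)\le e^{-2c_2n}$ for some $c_2>0$. Consequently,
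\[
\PP_d(\log Y_d\ge-c_2n)\le e^{c_2n}\,\QQ_d(\log Y_d\le c_1n)+\PP_d(Y_d>e^{c_1n})\to0 .
\]
Returning to $G$, we conclude that whp
\[
\mu_n(|m|\le\tfrac2n)\le\frac{CZ(0)}{\sum_\sigma w_0(\sigma)}\le e^{-n(\Gamma_{\rm B}+c_2)+o(n)} .
\]
The high-temperature expansion gives $\sum_\sigma w_0(\sigma)\ge2^n(\cosh\beta)^{|E|}$, so $\Gamma_{\rm B}\ge0$. By symmetry it follows that $\mu_n(m<0)\to\frac12$. The test function $1_{\{m<0\}}$ now bounds both $\lambda$ (for $a=0$) and $\lambda_\star$ by $e^{-n(\Gamma_{\rm B}+c_2)+o(n)}$. The inequalities $E_\boxminus[\tau_0]\ge1/\lambda$ and $t_{\rm mix}\ge(\log2)/\lambda_\star$ from Section~\ref{s:main} hold on every graph, and they complete the proof.
\end{proof}

\end{document}
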